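\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\da}{\dagger}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

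\begin{document}

\title[Equivariant realizations of adjoint orbits]{Equivariant symplectic realizations of adjoint orbits of real semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D20; Secondary 53C35, 53C55, 17B08}

\begin{abstract}
Let $G$ be a real semisimple Lie group with maximal compact subgroup $K$ and Cartan decomposition $\fg=\fk\oplus\fp$. We show that every adjoint orbit of $G$ is $K$-equivariantly symplectomorphic to an explicit complex submanifold of the product of a flag manifold of $K$ with the Hermitian vector space $\fp_\C$. This extends the symplectic realization of a Hermitian symmetric space of noncompact type, and Deltour's theorem on holomorphic orbits, to all groups and all orbits. In particular, a real nilpotent orbit is symplectomorphic to its Kostant--Sekiguchi partner with the K\"ahler form induced from $\fp_\C$. For Hermitian symmetric spaces, we also remove the equivariance assumption from Hashinaga--Kajigaya's characterization of the Harish-Chandra and Di Scala--Loi--Roos realizations.
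\end{abstract}

\maketitle

\section{Introduction and main results}

An adjoint orbit of a real semisimple Lie group $G$ is a symplectic manifold, and a maximal compact subgroup $K$ acts on it in a Hamiltonian way. The subject of this paper is the realization of such an orbit by a model built from $K$ and its isotropy representation $\fp$.

The basic example is a Hermitian symmetric space of noncompact type (HSSNT) $M=G/K$, which is the orbit of a central element of $\fk$. Harish-Chandra \cite{HC} embedded $M$ holomorphically in $\fp$. McDuff \cite{Mc} showed that $M$ is symplectomorphic to $\fp$, and an explicit symplectomorphism is due to Di Scala--Loi \cite{DL} and Roos \cite{Roos}. Hashinaga--Kajigaya \cite[Theorem 1.3]{HK} reconstructed both maps from the polarity of the $K$-action. They also proved that, up to a scalar, these are the only holomorphic and symplectic embeddings which are $K$-equivariant and send a maximal flat through the origin into its tangent space.

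Explicit symplectic models are known for some other orbits. Deltour \cite{Del} proved a conjecture of Paradan that a holomorphic orbit $\Ad(G)\lambda$ is equivariantly symplectomorphic to $\Ad(K)\lambda\times\fp$. Here $G/K$ must be Hermitian and $\lambda$ must lie in the holomorphic chamber. Hyperbolic orbits are cotangent bundles of real flag manifolds \cite{ABB}.

For general orbits there are results of a different kind. Using Kronheimer's work on Nahm's equations \cite{Kr1,Kr2}, Vergne \cite{Ve1} constructed an equivariant \emph{diffeomorphism} from each nilpotent orbit onto a $K_\C$-orbit in $\fp_\C$. Biquard \cite{Bi2} extended this to all orbits; see also \cite{Biel,Bi1,Kov}. These diffeomorphisms turn the symplectic form of the orbit into a K\"ahler form \cite{Bi2,Bry}. That form is defined through the solutions of a nonlinear differential equation, and it is in general not the form induced from the ambient space.

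Our purpose is to give an explicit symplectic model for every orbit, and to sharpen the uniqueness statement of \cite{HK}.

\subsection{Normal form of an orbit}
Let $\fg$ be a real semisimple Lie algebra with Killing form $B$, Cartan involution $\theta$ and Cartan decomposition $\fg=\fk\oplus\fp$. Since only adjoint orbits are considered, we take $G$ to be the connected adjoint group. Let $K$ be the maximal compact subgroup with Lie algebra $\fk$, and $K_\C$ its complexification. On $\fg_\C$ we put $x^*:=-\theta\bar x$ and $\ip{x}{y}:=\operatorname{Re}B(x,y^*)$. An adjoint orbit $\cO$ carries the Kirillov--Kostant--Souriau form
\[
\omega_\cO([u,x],[v,x])=-B(x,[u,v])\qquad (x\in\cO,\ u,v\in\fg).
\]
The following fact is classical; see Subsection \ref{sub:conv}.

\begin{lemma}\label{lem:normal}
Every adjoint orbit contains an element $\lambda+a+n$ such that $\lambda\in\fk$, $a\in\fp$ and $n\in\fg$ commute with each other and $[[n,n^*],n]=2n$.
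\end{lemma}

The elements $\lambda$, $a$ and $n$ are the elliptic, hyperbolic and nilpotent parts. We put
\[
e:=\tfrac12\big(n+n^*+i[n,n^*]\big)\in\fp_\C .
\]
This is a nilpotent element commuting with $\lambda$ and $a$. The assignment $\Ad(G)n\mapsto\Ad(K_\C)e$ is the Kostant--Sekiguchi correspondence \cite{Sek}.

\subsection{Main results}
We attach a K\"ahler manifold to $\cO=\Ad(G)(\lambda+a+n)$ in three steps.
\begin{itemize}
\item Let $\fk^+\subset\fk_\C$ and $\fp^+\subset\fp_\C$ be the sums of the eigenspaces of $\ad(i\lambda)$ with positive eigenvalues. Let $K^\lambda_\C$ be the centralizer of $\lambda$, and put $P:=K_\C^\lambda\exp\fk^+$. The compact orbit $K\lambda:=\Ad(K)\lambda\simeq K_\C/P$ has the K\"ahler form $\omega_\lambda([u,\xi],[v,\xi])=\ip{\xi}{[u,v]}$.
\item Give $\fp_\C$ the constant K\"ahler form $\omega_{\fp}(u,v)=\ip{iu}{v}$.
\item Put
\[
E:=K\cdot\Big(\{\lambda\}\times\big(\Ad(K^\lambda_\C)(a+e)+\fp^+\big)\Big)\subset K\lambda\times\fp_\C,
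\]
and let $\omega_E$ be the restriction of $\omega_\lambda+\omega_\fp$ to $E$.
\end{itemize}
The fiber of $E$ over $\lambda$ is a $P$-invariant, locally closed complex submanifold of $\fp_\C$. Hence $E$ is a $K_\C$-invariant, locally closed complex submanifold of the product, and $\omega_E$ is a K\"ahler form.

\begin{theorem}\label{main1}
For every real semisimple Lie algebra and every adjoint orbit $\cO=\Ad(G)(\lambda+a+n)$, there is a $K$-equivariant symplectomorphism
\[
\Phi_\cO:(\cO,\omega_\cO)\longrightarrow(E,\omega_E).
\]
It preserves the moment maps: if $\Phi_\cO(x)=(\xi,Z)$, then the $\fk$-component of $x$ equals $\xi-\frac i2[Z,Z^*]$.
\end{theorem}

For an HSSNT we have $E\simeq\fp$, and for a holomorphic orbit we have $E\simeq K\lambda\times\fp$ (see the Appendix). The following special cases and consequence are immediate.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Every elliptic orbit $\Ad(G)\lambda$ is $K$-equivariantly symplectomorphic to the holomorphic vector bundle $K_\C\times_P\fp^+\subset K\lambda\times\fp_\C$.
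\item Every nilpotent orbit $\Ad(G)n$ is $K$-equivariantly symplectomorphic to $(\Ad(K_\C)e,\omega_\fp)$.
\item For every orbit, the projection $\cO\to\fk$ and the map $E\ni(\xi,Z)\mapsto\xi-\frac i2[Z,Z^*]$ have the same image, and they push the Liouville measures forward to the same measure.
\end{enumerate}
\end{corollary}

We do not give a closed formula for $\Phi_\cO$. Nor is it unique, since it can be composed with Hamiltonian flows of $K$-invariant functions. For an HSSNT, however, one can single out the classical maps.

Let $M=G/K$ be an irreducible HSSNT with origin $o$, and let $(J_o,\omega_o)$ be its K\"ahler structure on $T_oM=\fp$. Let $\fa\subset\fp$ be a maximal abelian subspace, and let $\widetilde H_1,\dots,\widetilde H_r$ be the coroots of the long positive restricted roots. They form an orthogonal basis of $\fa$. By \cite[Theorem 1.3]{HK}, the formulas
\begin{equation}\label{eq:PsiPhi}
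\begin{aligned}
\Psi\Big(k\Exp_o\sum x_j\widetilde H_j\Big)&=\Ad(k)\sum(\tanh x_j)\widetilde H_j,\\
\Phi\Big(k\Exp_o\sum x_j\widetilde H_j\Big)&=\Ad(k)\sum(\sinh x_j)\widetilde H_j
\end{aligned}
\end{equation}
define a holomorphic embedding $\Psi:M\to\fp$ and a symplectomorphism $\Phi:M\to\fp$. These are the Harish-Chandra and Di Scala--Loi--Roos realizations.

\begin{theorem}\label{main2}
Let $U\subset M$ be an open geodesic ball centered at $o$, possibly $U=M$. Let $\Omega:U\to\fp$ be a $C^1$ map with $\Omega(o)=0$ and $d\Omega_o$ invertible. Suppose that $\Omega$ sends each geodesic segment in $U$ issuing from $o$ into a Lagrangian linear subspace of $(\fp,\omega_o)$.
\begin{enumerate}
\item If $\Omega$ is holomorphic, then $\Omega=d\Omega_o\circ\Psi|_U$.
\item If $\Omega$ is symplectic, then $\Omega=d\Omega_o\circ\Phi|_U$.
\end{enumerate}
\end{theorem}

This statement is local and assumes no equivariance. It implies the uniqueness part of \cite[Theorem 1.3]{HK}. Some condition is needed, as the examples in \cite{DLR} show.

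We add two remarks on the proof of Theorem \ref{main1}.
\begin{itemize}
\item[(1)] The first step is an equivariant diffeomorphism $F:E\to\cO$ for which $F^*\omega_\cO$ is K\"ahler (Section \ref{sec:nahm} and Proposition \ref{prop:kahler}). In substance this step belongs to Kronheimer, Vergne and Biquard, and it uses Donaldson's variational method \cite{Don}. We include a proof because we need estimates on the gauge transformations and on their dependence on parameters.
\item[(2)] The new step is the comparison of $F^*\omega_\cO$ with $\omega_E$ by Moser's method \cite{Mos}. As in \cite{Del}, the moment map keeps the flow from escaping to infinity. This is not enough, because $E$ need not be closed and the flow could reach $\overline E\setminus E$. We show that the two forms differ by a potential which is bounded on bounded sets. We then deform both to a third form, whose potential has a $-\log(-\log)$ singularity along $\overline E\setminus E$, as for the classical metrics of Poincar\'e type.
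\end{itemize}

\subsection{Organization}
Section \ref{sec:prelim} contains conventions and linear estimates. The map $F$ is constructed in Section \ref{sec:nahm}. Theorem \ref{main1} is proved in Section \ref{sec:symp} and Theorem \ref{main2} in Section \ref{sec:herm}. The Appendix compares the theorems with earlier results.

\section{Preliminaries on moment maps and linear estimates}\label{sec:prelim}

\subsection{Basic facts on adjoint orbits}\label{sub:conv}
An orthonormal basis of $\fg$ realizes $G$ as a closed subgroup of $SL(N,\R)$. Then $B(x,y)=\tr(xy)$, and $x^*$ is the conjugate transpose. We extend the inner product to all complex matrices by $\ip xy=\operatorname{Re}\tr(xy^*)$, so that $\ad x^*$ is the adjoint of $\ad x$. An element written as a superscript denotes its centralizer.

\begin{proof}[Proof of Lemma \ref{lem:normal}]
The semisimple part of an element lies in a Cartan subalgebra, which is conjugate to a $\theta$-stable one. So we may assume that the semisimple part is $\lambda+a$ with $[\lambda,a]=0$. Its centralizer $\fg^\lambda\cap\fg^a$ is reductive and $\theta$-stable, and the nilpotent part lies in its derived algebra. In that algebra a nonzero nilpotent element belongs to an $\mathfrak{sl}_2$-triple, and every such triple is conjugate to one of the form $([n,n^*],n,n^*)$; see \cite[Chapter 9]{CM}.
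\end{proof}

Put $A_0:=\frac12(n-n^*)$, $X_0:=\frac12(n+n^*)$ and $Y_0:=\frac12[n,n^*]$. Then $n=A_0+X_0$, $e=X_0+iY_0$ and
\begin{equation}\label{eq:triple}
[Y_0,X_0]=A_0,\qquad [Y_0,A_0]=X_0,\qquad [A_0,X_0]=Y_0 .
\end{equation}

We write $\eta^\da$ for the fundamental vector field of $\eta$, and put $d^cf:=-df\circ J$. A moment map of a closed invariant $2$-form $\omega$ is an equivariant map $\mu$ to $\fk$ with $\omega(\eta^\da,\cdot)=d\ip\mu\eta$ for $\eta\in\fk$. For a $K$-invariant function $f$ on $E$, the form $dd^cf$ has the moment map $\mu_f$ given by
\[
\ip{\mu_f}{\eta}=df(J\eta^\da)=df\big((i\eta)^\da\big).
\]
The projection to $\fk$ is a moment map of $\omega_\cO$, and the inclusion is a moment map of $\omega_\lambda$. The form $\omega_\fp=\frac14dd^c|Z|^2$ has the moment map
\[
m(Z):=-\tfrac i2[Z,Z^*],\qquad \ip{m(Z)}{\eta}=\tfrac12\ip{[i\eta,Z]}{Z}.
\]
For $\xi\in K\lambda$, regard $T_\xi(K\lambda)$ as a subspace of $\fk$. Then the bilinear form
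\begin{equation}\label{eq:base}
\ip{(i\eta)^\da_\xi}{\eta'}=\omega_\lambda(\eta'^\da,J\eta^\da)\qquad(\eta,\eta'\in\fk)
\end{equation}
is symmetric and nonnegative, and it vanishes for $\eta'=\xi$.

\begin{lemma}\label{lem:alg}
There is $c>0$ such that, for all $(\xi,Z)\in E$, the matrix $Z$ has the same eigenvalues as $a$, and
\[
\ip{m(Z)}{\xi}\ge0,\qquad |m(Z)|\ge c\,(|Z|^2-|a|^2)\ge0 .
\]
\end{lemma}
\begin{proof}
We may assume $\xi=\lambda$ and $Z=z+v$, where $z\in\Ad(K^\lambda_\C)(a+e)$ and $v\in\fp^+$. With respect to the eigenspaces of $i\lambda$ in $\C^N$, the matrix $Z$ is block triangular with diagonal part $z$. This gives the first claim. Also $2\ip{m(Z)}\lambda=\ip{[i\lambda,v]}{v}\ge0$.

The last estimate is a form of Henrici's inequality \cite{Hen}. Choose a unitary basis in which $Z$ is upper triangular, and put $\Delta=\operatorname{diag}(N,\dots,1)$. Then
\[
\ip{[Z,Z^*]}{\Delta}=\sum_{j<k}(k-j)|Z_{jk}|^2\ge\sum_{j<k}|Z_{jk}|^2=|Z|^2-|a|^2.\qedhere
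\]
\end{proof}

\subsection{Linear estimates on the half-line}
Function spaces refer to $[0,\infty)$ unless otherwise stated. We put $\cL:=L^1((1+t)dt)$.

\begin{lemma}\label{lem:convex}
Let $r$ be a real function with locally absolutely continuous derivative. Suppose $\ddot r\ge q-f$, where $q,f\ge0$ and $f\in\cL$. Then $r\le\max\{r(0),r(l)\}+\|f\|_\cL$ on any interval $[0,l]$ in its domain. If $r$ is defined and bounded on $[0,\infty)$, then $\dot r\in L^1$ and $\int_0^\infty tq\,dt\le2\sup|r|+\|f\|_\cL$.
\end{lemma}
\begin{proof}
The function $r_1(t)=r(t)+\int_t^\infty(s-t)f(s)ds$ satisfies $\ddot r_1\ge q\geq 0$, which gives the first claim. If $r$ is bounded, then $r_1$ is bounded and convex, hence nonincreasing. The other claims follow from this and from
\[
\int_0^lt\ddot r_1\,dt=l\dot r_1(l)-r_1(l)+r_1(0).\qedhere
\]
\end{proof}

Let $\cH$ be the space of Hermitian $N\times N$ matrices. Let $\alpha,\beta$ be bounded smooth matrix functions with $\alpha$ Hermitian. For $u:[0,\infty)\to\cH$ we put
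\[
\nabla u:=(\dot u,[\alpha,u],[\beta,u]),\qquad
Qu:=[\alpha,[\alpha,u]]+\tfrac12[\beta,[\beta^*,u]]+\tfrac12[\beta^*,[\beta,u]].
\]
Each $Q(t)$ is a nonnegative symmetric operator on $\cH$, and $|\nabla u|^2=|\dot u|^2+\ip{Qu}u$. Let $\cB$ be the Banach space of locally absolutely continuous $u$ for which
\[
\|u\|_\cB:=\sup|u|+\Big(\int_0^\infty(1+t)|\nabla u|^2dt\Big)^{1/2}<\infty .
\]

\begin{lemma}\label{lem:linear}
For $u_0\in\cH$ and an $\cH$-valued $f\in\cL$, the problem
\[
-\ddot u+Qu=f,\qquad u(0)=u_0
\]
has a unique bounded solution. It has the following properties.
\begin{enumerate}
\item $\|u\|_\cB+|\dot u(0)|\le C(|u_0|+\|f\|_\cL)$, with $C$ independent of $u_0$ and $f$.
\item Suppose that all $Q(t)$ vanish on a subspace $\cH_0$, and that $Q(t)\ge c(1+t)^{-2}$ on $\cH_0^\perp$ for some $c>0$ and all large $t$. Then $\nabla u\in L^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
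Any solution satisfies
\begin{equation}\label{eq:bochner}
\tfrac12(|u|^2)''=|\nabla u|^2-\ip fu .
\end{equation}
Hence $r=(|u|^2+\varepsilon)^{1/2}$ satisfies $\ddot r\ge-|f|$ for every $\varepsilon>0$. Since $Q\ge0$, the problem on $[0,l]$ with $u(l)=0$ is solvable, and Lemma \ref{lem:convex} gives $|u|\le|u_0|+\|f\|_\cL$. The equation then bounds $\dot u$ on $[0,1]$ by $C(|u_0|+\|f\|_\cL)$. A subsequence therefore converges, as $l\to\infty$, to a bounded solution. If $u_0=0$ and $f=0$, then $|u|^2$ is bounded and convex and vanishes at $0$, so $u=0$. Lemma \ref{lem:convex} applied to \eqref{eq:bochner} completes the proof of (1).

For (2), the equation splits along $\cH_0\oplus\cH_0^\perp$. On $\cH_0$ we have $|\nabla u|=|\dot u|$, and Lemma \ref{lem:convex} applies to each coordinate. Suppose $u$ takes values in $\cH_0^\perp$, and put
\[
r=(|u|^2+e^{-2t})^{1/2},\qquad q=|\nabla u|^2+2e^{-2t}-\dot r^2 .
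\]
Since $\dot r^2\le|\dot u|^2+e^{-2t}$, we have $q\ge\ip{Qu}u+e^{-2t}$. Thus $q\ge cr^2(1+t)^{-2}$, and so $\sqrt q\le c^{-1/2}(1+t)q/r$, for large $t$. By \eqref{eq:bochner}, $\ddot r\ge q/r-|f|$. Lemma \ref{lem:convex} shows that $tq/r$ and $\dot r$ are integrable. Hence so is $|\nabla u|\le\sqrt q+|\dot r|$.
\end{proof}

\section{$K$-equivariant realizations by Nahm's equations}\label{sec:nahm}

In this section we identify both $\cO$ and $E$ with one set of solutions of Nahm's equations, following the approach of \cite{Bi2,Kr1,Kr2,Ve1}.

\subsection{Two descriptions of the equations}
For smooth maps $T,A:[0,\infty)\to\fk$ and $X,Y:[0,\infty)\to\fp$, consider
\begin{equation}\label{eq:nahm}
\dot A+[T,A]=[X,Y],\qquad \dot X+[T,X]=[A,Y],\qquad \dot Y+[T,Y]=[X,A].
\end{equation}
By \eqref{eq:triple}, there is the \emph{model solution}
\[
T=0,\qquad A=\lambda+\frac{A_0}{1+t},\qquad X=a+\frac{X_0}{1+t},\qquad Y=\frac{Y_0}{1+t}.
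\]
We treat the following two cases together. In each, $\fh$ is the Lie algebra of $H$.
\[
\begin{array}{c|cc|cc|cccc}
 &H&V&\alpha\in\fh&\beta\in V&\tau&\sigma&\nu&\kappa\\ \hline
{\rm(R)}&G&\fg&T+Y&A+X&0&\lambda+a&n&Y_0\\
{\rm(C)}&K_\C&\fp_\C&T+iA&X+iY&i\lambda&a&e&iA_0
\end{array}
\]
In both cases $\tau$ and $\kappa$ are Hermitian, $[\nu,\nu^*]=2\kappa$ and $[\kappa,\nu]=\nu$. The elements $\tau,\sigma,\sigma^*$ commute with each other and with $\nu,\nu^*$. The eigenvalues of $\ad\tau$ and $\ad\kappa$ are called $\tau$-weights and $\kappa$-weights. The system \eqref{eq:nahm} is equivalent to
\begin{equation}\label{eq:pair}
\dot\beta+[\alpha,\beta]=0,\qquad R(\alpha,\beta):=\dot\alpha+\dot\alpha^*+[\alpha,\alpha^*]+[\beta,\beta^*]=0,
\end{equation}
and the model solution is $\alpha^0=\tau+\kappa/(1+t)$, $\beta^0=\sigma+\nu/(1+t)$.

A path $g$ of invertible matrices acts by
\[
g\cdot(\alpha,\beta)=(g\alpha g^{-1}-\dot gg^{-1},\,g\beta g^{-1}).
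\]
This preserves the first equation of \eqref{eq:pair}. Unitary paths preserve both equations. Paths in $K$ act on $(T,A,X,Y)$ in the same way in (R) and (C), and a unique such path starting at $1$ makes $T=0$.

\begin{definition}
Let $\cM$ be the set of solutions with $T=0$ such that $k\cdot(\alpha,\beta)-(\alpha^0,\beta^0)\in L^1$ for some smooth $k:[0,\infty)\to K$.
\end{definition}

The set $\cM$ is the same in the two cases.

Let $\alpha$ be Hermitian, and put $D:=\frac d{dt}+\ad\alpha$, $R:=R(\alpha,\beta)$ and $h:=g^*g$. Expanding the definition gives
\begin{multline}\label{eq:h}
g^*R\big(g\cdot(\alpha,\beta)\big)g=-\ddot h+Qh+\tfrac12(Rh+hR)\\
+(Dh)h^{-1}(Dh)^*+[\beta,h]h^{-1}[\beta,h]^* .
\end{multline}
If the left-hand side vanishes, then taking the trace we get
\begin{equation}\label{eq:trh}
(\tr h)''=\tr(Rh)+|(Dh)h^{-1/2}|^2+|[\beta,h]h^{-1/2}|^2 .
\end{equation}
Note that $|Dh|^2+|[\beta,h]|^2=|\nabla h|^2$. Since $(\tr\dot h)^2=(\tr Dh)^2\le|(Dh)h^{-1/2}|^2\tr h$, we also get
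\begin{equation}\label{eq:logtr}
(\log\tr h)''\ge-|R| .
\end{equation}

\begin{lemma}\label{lem:unique}
Let $(\alpha,\beta)$ be a solution with $T=0$. Let $g$ be a smooth path in $GL(N,\C)$ with $g^{\pm1}$ bounded and $g(0)$ unitary. If $R(g\cdot(\alpha,\beta))=0$, then $g(t)$ is unitary for all $t$.
\end{lemma}
\begin{proof}
By \eqref{eq:trh}, $\tr h$ is bounded and convex, so $\tr h\le N$. The trace of $R(g\cdot(\alpha,\beta))$ is $-(\log\det h)''$. Thus $\log\det h$ is bounded and affine, and $\det h=1$. The inequality of arithmetic and geometric means gives $h=1$.
\end{proof}

\subsection{Existence and smooth dependence}
Let $V^+\subset V$ be the sum of the spaces of positive $\tau$-weight. For $v\in V^+$ put
\[
\gamma(t):=\exp\big(-t\tau-\log(1+t)\kappa\big),\qquad \beta^v:=\gamma(\sigma+\nu+v)\gamma^{-1}.
\]
We have $\dot\gamma\gamma^{-1}=-\alpha^0$, so $(\alpha^0,\beta^v)$ solves the first equation of \eqref{eq:pair}. Both $\beta^v-\beta^0$ and $R(\alpha^0,\beta^v)$ decay exponentially.

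\begin{proposition}\label{prop:exist}
For each $(g_0,v)\in H\times V^+$ there is a unique bounded smooth path $g$ in $H$ such that $g(0)=g_0$ and $g\cdot(\alpha^0,\beta^v)$ is a solution with $T=0$. This solution belongs to $\cM$. Moreover, $h=g^*g$ satisfies $\nabla h\in L^1$, where $\nabla$ is formed with the model solution.
\end{proposition}
\begin{proof}
Since $H\subset SL(N,\C)$, a bounded path has a bounded inverse. Uniqueness follows from Lemma \ref{lem:unique}, because a unitary path which preserves the condition $T=0$ is constant.

For existence, write $(\alpha,\beta)=g\cdot(\alpha^0,\beta^v)$ and minimize
\[
\int_0^l\Big(\tfrac14|\alpha+\alpha^*|^2+\tfrac12|\beta|^2\Big)dt
\]
over paths in $H$ with $g(0)=g_0$ and $g(l)\in K$. This is the energy of the path $Kg\gamma$ in the complete Riemannian manifold $K\backslash H$, plus the integral of a smooth nonnegative potential. So a smooth minimizer exists. Its Euler--Lagrange equation is $R(\alpha,\beta)=0$.

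By \eqref{eq:logtr} and Lemma \ref{lem:convex}, $\tr h$ is bounded independently of $l$. On a fixed compact interval the minimizers therefore stay in a compact set, and they have bounded acceleration. Comparison with a geodesic bounds their energy on that interval, and hence their velocity. A subsequence converges smoothly on compact intervals as $l\to\infty$. Lifting the limit to $H$ so that $T=0$, we obtain $g$.

Lemma \ref{lem:convex} applied to \eqref{eq:trh} gives $|\nabla h|^2\in\cL$. Here $\nabla$ may be formed with $\beta^v$ or with $\beta^0$, since the difference decays exponentially. For the rest of the proof we use the model solution. Then \eqref{eq:h} shows that $-\ddot h+Qh\in\cL$.

We check the hypothesis of Lemma \ref{lem:linear}(2), with $\cH_0$ the space of Hermitian matrices commuting with $\lambda$, $a$ and $n$. In both cases,
\[
\ip{Qu}u=|[A,u]|^2+|[X,u]|^2+|[Y,u]|^2 .
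\]
Write $u=u_1+u_2$, where $u_1$ lies in the commutant of $\{\lambda,a\}$ and $u_2$ is orthogonal to it. The three commutators preserve this splitting. The contribution of $u_1$ is at least $(1+t)^{-2}|[n,u_1]|^2$, and that of $u_2$ is at least $c|u_2|^2$ for large $t$. So the hypothesis holds and $\nabla h\in L^1$.

Finally, write $g=kq$ with $k\in K$ and $q=h^{1/2}\in H$. We have $\nabla h=q\nabla q+(\nabla q)q$, and the eigenvalues of $q$ are bounded below. Hence $|\nabla q|\le C|\nabla h|$, and
\begin{equation}\label{eq:qgauge}
q\cdot(\alpha^0,\beta^v)-(\alpha^0,\beta^0)=\big(-(Dq)q^{-1},\ -[\beta^0,q]q^{-1}+q(\beta^v-\beta^0)q^{-1}\big)
\end{equation}
is integrable.
\end{proof}

\begin{proposition}\label{prop:smooth}
The element $g(t)$ is smooth in $(g_0,v,t)$. The map $(g_0,v)\mapsto h$ is smooth for the supremum norm. If $\delta$ is a tangent vector of $H\times V^+$ and $b:=(\delta g)g^{-1}$, then $b+b^*\in\cB$, where $\cB$ is formed with the solution $g\cdot(\alpha^0,\beta^v)$.
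\end{proposition}
\begin{proof}
Fix $(g_0,v)$ and its solution $(\alpha,\beta)$, which is bounded. Indeed, $\beta$ is bounded by construction, and $|A|^2-|X|^2$ and $|X|^2-|Y|^2$ are constant by \eqref{eq:nahm}.

For $(g_0',v')$ near $(g_0,v)$ we have $g\cdot(\alpha^0,\beta^{v'})=(\alpha,\beta+w)$, where $w$ is linear in $v'-v$ and decays exponentially. Set the right-hand side of \eqref{eq:h} equal to zero for this pair, with $1+u$ in place of $h$, and prescribe the initial value:
\[
-\ddot u+Qu=\mathcal N(u,v'),\qquad 1+u(0)=(g_0'g_0^{-1})^*(g_0'g_0^{-1}).
\]
Here $Q$ is formed with $(\alpha,\beta)$. Each term of $\mathcal N$ is either quadratic in $\nabla u$ with a factor $(1+u)^{-1}$, or is a product of $w$ or $w^*$ with bounded factors. So $\mathcal N$ is a smooth map from a neighborhood of $(0,v)$ in $\cB\times V^+$ to $\cL$. Both $\mathcal N$ and $\partial_u\mathcal N$ vanish at $(0,v)$.

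By Lemma \ref{lem:linear}(1) and the implicit function theorem, there is a solution $u\in\cB$, and both $u$ and $\dot u(0)$ depend smoothly on $(g_0',v')$. The equation shows that $u$ is smooth in $t$. Let $g'$ be the path attached to $(g_0',v')$. Lemma \ref{lem:unique} applied to $(1+u)^{1/2}gg'^{-1}$ gives
\[
g'^*g'=g^*(1+u)g .
\]
This proves the smoothness of $h$, and shows that $b+b^*=\delta u\in\cB$. The initial values of the new solution are smooth functions of $g_0'$, $v'$ and $\dot u(0)$. The first claim now follows from the smooth dependence on initial values in \eqref{eq:nahm} and in $\dot g=g\alpha^0-\alpha g$.
\end{proof}

\subsection{Parametrization of the solutions}
Let $P_\tau$ be the group of those $p\in H$ for which $e^{-t\tau}pe^{t\tau}$ is bounded for $t\ge0$. Put
\[
E_H:=H\times_{P_\tau}\big(\Ad(H^\tau)(\sigma+\nu)+V^+\big),\qquad \pi(g_0,v):=[g_0,\sigma+\nu+v].
\]
The map $\pi:H\times V^+\to E_H$ is a surjective submersion. In case (R) we have $E_H=\cO$. In case (C) we have $P_\tau=P$ and $E_H=E$, and $\pi$ is holomorphic.

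\begin{proposition}\label{prop:bij}
The construction of Proposition \ref{prop:exist} induces a $K$-equivariant bijection $E_H\to\cM$.
\end{proposition}
\begin{proof}
Suppose $\pi(g_0,v)=\pi(g_0',v')$. Then $p=g_0'^{-1}g_0$ lies in $P_\tau$ and conjugates $\sigma+\nu+v$ to $\sigma+\nu+v'$. The matrix $p$ has only nonnegative $\tau$-weights. Its component of $\tau$-weight zero commutes with $\sigma+\nu$, hence with the nilpotent part $\nu$, and so has only nonnegative $\kappa$-weights. Thus $\gamma p\gamma^{-1}$ is bounded. This path sends $(\alpha^0,\beta^v)$ to $(\alpha^0,\beta^{v'})$, so the two solutions agree by uniqueness.

Conversely, suppose that the two solutions agree. Then $g\gamma$ and $g'\gamma$ solve the same linear equation, so $\gamma p\gamma^{-1}=g'^{-1}g$ is bounded. Hence $p\in P_\tau$, and comparing the values $\beta(0)$ gives $\pi(g_0,v)=\pi(g_0',v')$. The map is therefore well defined and injective. It is clearly equivariant.

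For surjectivity, let $(\alpha,\beta)$ be a solution with $(\alpha,\beta)-(\alpha^0,\beta^0)\in L^1$. It suffices to write it as $g\cdot(\alpha^0,\beta^v)$ with $g$ a bounded path in $H$.

\emph{Step 1.} We find $g$ with $g(t)\to1$ and $\alpha=g\alpha^0g^{-1}-\dot gg^{-1}$. For $g=\exp\eta$ this equation reads
\[
\dot\eta+[\alpha^0,\eta]=-\frac{\ad\eta}{e^{\ad\eta}-1}(\alpha-\alpha^0).
\]
On each joint weight space in $\fh$, the operator $\ad\alpha^0$ is a scalar $c_1+c_2/(1+t)$. For large $t_0$, this scalar is either nonpositive on $[t_0,\infty)$, or positive with divergent integral. Integrate from $\infty$ in the first case and from $t_0$ in the second. This gives a right inverse of $\frac d{dt}+\ad\alpha^0$ from $L^1[t_0,\infty)$ to the continuous functions tending to $0$, with norm bounded independently of $t_0$. The norm of $\alpha-\alpha^0$ in $L^1[t_0,\infty)$ is small for large $t_0$, so the contraction principle gives $\eta$. We extend $g$ to $[0,\infty)$ by the equation $\dot g=g\alpha^0-\alpha g$.

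\emph{Step 2.} By \eqref{eq:pair}, $\beta=g\gamma z\gamma^{-1}g^{-1}$ for a constant $z\in V$. Since $\beta-\beta^0\in L^1$, there are $t_j\to\infty$ with $(\beta-\beta^0)(t_j)=o(1/t_j)$. In particular $\gamma z\gamma^{-1}\to\sigma$ along $t_j$. Therefore
\[
z=\sigma+z'+v,
\]
where $v\in V^+$, and $z'\in V^\tau$ has only positive $\kappa$-weights.

Let $\eta\in\fh^\tau$ have $\kappa$-weight $k>0$, and put $p=\exp\eta$. Since $\gamma p\gamma^{-1}\to1$, we may replace $(g,z)$ by $(g\gamma p^{-1}\gamma^{-1},pzp^{-1})$. This adds $[\eta,\sigma]$ to the component of $z'$ of weight $k$ and leaves the lower weights unchanged. The splitting $V=[\fh,\sigma]\oplus V^\sigma$ is compatible with the weights. By induction on $k$ we may thus assume $z'\in V^\sigma$.

\emph{Step 3.} Let $\fm$ be a complement of $\fh^\sigma$ in $\fh$. Write $g(t_j)=\exp(\eta_j)q_j$ with $\eta_j\to0$ in $\fm$ and $q_j\to1$ in $H^\sigma$. Put $z_j=\Ad(\gamma(t_j))z'$, which tends to $0$. The map
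\[
\fm\times V^\sigma\to V,\qquad(\eta,x)\mapsto\Ad(\exp\eta)(\sigma+x)
\]
is a local diffeomorphism at $0$. It sends $(\eta_j,\Ad(q_j)z_j)$ to $\beta(t_j)$, up to an exponentially small error, and it sends $(0,\nu/(1+t_j))$ to $\beta^0(t_j)$. Hence $(1+t_j)z_j\to\nu$. This means that $z'-\nu$ has only $\kappa$-weights greater than $1$.

On the space of $\kappa$-weight $k+1>1$, the operator $\ad\nu\ad\nu^*=\ad\nu^*\ad\nu+2(k+1)$ is invertible. So $\ad\nu$ maps the part of $\fh^\tau\cap\fh^\sigma$ of weight $k$ onto the part of $V^\tau\cap V^\sigma$ of weight $k+1$. A second induction as in Step 2, now with $\eta\in\fh^\tau\cap\fh^\sigma$, makes $z'=\nu$. Then $(\alpha,\beta)=g\cdot(\alpha^0,\beta^v)$.
\end{proof}

Combining the cases (C) and (R), we obtain a $K$-equivariant bijection
\[
F:E\simeq\cM\simeq\cO,\qquad F=A(0)+X(0).
\]
It is smooth by Proposition \ref{prop:smooth}.

\section{Symplectic realizations}\label{sec:symp}

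In this section we use description (C) unless otherwise stated, and we write $Z=X+iY$. A tangent vector $\delta$ of $K_\C\times\fp^+$ gives the variation
\begin{equation}\label{eq:var}
\delta\alpha=-Db,\qquad\delta Z=[b,Z]+w,
\end{equation}
where $b=(\delta g)g^{-1}$ and $w=\Ad(g\gamma)\delta v$. The function $w$ decays exponentially.

\subsection{The induced K\"ahler structure}

\begin{proposition}\label{prop:kahler}
The form $F^*\omega_\cO$ is a K\"ahler form on $E$. In particular, $F$ is a diffeomorphism.
\end{proposition}
\begin{proof}
Put $u(\delta):=b+b^*\in\cB$, which takes values in $i\fk$. Define
\[
\hat b:=\tfrac12\big(u(\delta)-iu(J\delta)\big),\qquad
\hat\delta=(\hat\delta\alpha,\hat\delta Z):=(-D\hat b,\ [\hat b,Z]+w).
\]
The map $\delta\mapsto\hat\delta$ is complex linear with values in $L^2(\fk_\C\oplus\fp_\C)$. The difference $\hat b-b$ takes values in $\fk$. It vanishes at $t=0$, because $b(0)$ is complex linear in $\delta$. Thus $\hat\delta$ differs from \eqref{eq:var} by the infinitesimal action of a path in $\fk$ starting at $0$. It follows that $\hat\delta$ solves the linearization of \eqref{eq:nahm}, and gives the same variation of $A(0)$ and $Z(0)$ as $\delta$.

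We claim that
\begin{equation}\label{eq:L2}
(F\circ\pi)^*\omega_\cO(\delta,\delta')=\ip{i\hat\delta}{\hat\delta'}_{L^2}.
\end{equation}
To see this, pass to description (R) and write $x=A+X$ and $\alpha_{\rm R}=T+Y$. Take a curve tangent to $\delta$ and lift its image in $\cO$ to $G$. By Proposition \ref{prop:smooth} in case (R), and after adding $\hat b-b$, we get
\[
\hat\delta\alpha_{\rm R}=-\dot\eta-[Y,\eta],\qquad\hat\delta x=[\eta,x]
\]
for a path $\eta=\eta_\fk+\eta_\fp$ in $\fg$ with $\eta_\fp\in\cB$. The $\fk$-component of the first equation is $\dot\eta_\fk=-\hat\delta T-[Y,\eta_\fp]\in L^2$. Hence $|\eta|=O(t^{1/2})$ as $t\to\infty$.

The integrand on the right of \eqref{eq:L2} is
\begin{multline*}
\ip{\hat\delta T}{\hat\delta'A}-\ip{\hat\delta A}{\hat\delta'T}+\ip{\hat\delta X}{\hat\delta'Y}-\ip{\hat\delta Y}{\hat\delta'X}\\
=-B(\hat\delta\alpha_{\rm R},\hat\delta'x)+B(\hat\delta'\alpha_{\rm R},\hat\delta x)=\frac d{dt}B(\eta,\hat\delta'x).
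\end{multline*}
The last equality uses the linearization of $\dot x+[\alpha_{\rm R},x]=0$. Since $\hat\delta'x\in L^2$, the function $B(\eta,\hat\delta'x)$ tends to $0$ along some sequence $t_j\to\infty$. So the integral equals $-B(\eta(0),\delta'x(0))=\omega_\cO(\delta x(0),\delta'x(0))$, which proves \eqref{eq:L2}.

Thus $F^*\omega_\cO$ is a nonnegative $(1,1)$-form. Suppose $\hat\delta=0$. Then $\delta Z(0)=0$, and $D\hat b=0$ gives $\hat b=\Ad(g\gamma)(g_0^{-1}\delta g_0)$. Since $\hat b$ is bounded, $g_0^{-1}\delta g_0$ lies in the Lie algebra of $P$. Hence $d\pi(\delta)=0$, and the form is positive.
\end{proof}

A point of $E$, together with its solution, determines the curve
\[
(\xi(t),Z(t)):=g(t)\gamma(t)\cdot(\lambda,a+e+v)\in E
\]
starting at that point. Here $K_\C$ acts on the first factor through $K\lambda\simeq K_\C/P$. We have
\begin{equation}\label{eq:flow}
\dot\xi=-(iA)^\da_\xi,\qquad\dot Z=-[iA,Z],\qquad\dot A=-m(Z).
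\end{equation}

\begin{lemma}\label{lem:decay}
Put $y:=|Y|^2$. Then
\[
y=\tfrac12(|Z|^2-|a|^2)=|A|^2-|\lambda|^2,\qquad\ip{A}{m(Z)}\ge0,\qquad|A-\xi|^2\le y .
\]
Moreover, there is $c>0$, independent of the point of $E$, such that
\[
y(t)\le y(0)\big(1+ct\sqrt{y(0)}\big)^{-2}.
\]
\end{lemma}
\begin{proof}
We have $\tr Z^2=|a|^2$ by Lemma \ref{lem:alg}, and $\tr(A+X)^2=|a|^2-|\lambda|^2$ because $A+X\in\cO$. These give the equalities. By \eqref{eq:flow} and Lemma \ref{lem:alg},
\[
\dot y=-2\ip A{m(Z)},\qquad\ddot y=2|m(Z)|^2+2|\dot Z|^2\ge c_1y^2
\]
with $c_1>0$. As $y$ is bounded, it follows that $\dot y\le0$ and $y,\dot y\to0$. In particular $\ip A{m(Z)}\ge0$. Multiplying by $\dot y$ and integrating over $[t,\infty)$ gives $\dot y^2\ge\frac23c_1y^3$, which implies the decay estimate.

By \eqref{eq:base} and Lemma \ref{lem:alg},
\[
\frac d{dt}\ip A\xi=-\ip{m(Z)}\xi-\ip{A}{(iA)^\da_\xi}\le0 .
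\]
Write $g=kq$ as in \eqref{eq:qgauge}. Choose $t_j\to\infty$ such that $\nabla q(t_j)\to0$ and $q(t_j)$ converges. The limit commutes with $\lambda$, so $\Ad(k^{-1})\xi=q\cdot\lambda\to\lambda$ along $t_j$. Also $\Ad(k^{-1})A\to\lambda$ along $t_j$, by \eqref{eq:qgauge}. Hence $\ip A\xi\ge|\lambda|^2$ for all $t$, and $|A-\xi|^2\le|A|^2-|\lambda|^2=y$.
\end{proof}

We also write $\omega_\lambda$ for its pull-back to $E$.

\begin{proposition}\label{prop:pot}
The function
\[
\rho:=\frac12\int_0^\infty\big(|A-\xi|^2+y\big)dt
\]
is smooth and $K$-invariant on $E$. It satisfies $0\le\rho\le C|Z(0)|$ for a constant $C$, and
\[
F^*\omega_\cO=\omega_\lambda+dd^c\rho,\qquad\mu_\rho=A(0)-\xi(0).
\]
\end{proposition}
\begin{proof}
The invariance is clear, and the bound follows from Lemma \ref{lem:decay}. Write $b=b_1+ib_2$ with $b_1,b_2\in\fk$. By \eqref{eq:var} and the definition of $\xi$,
\[
\delta A=[b_1,A]-\dot b_2,\qquad\delta\xi=[b_1,\xi]+(ib_2)^\da_\xi,\qquad\delta Z=[b_1,Z]+[ib_2,Z]+w .
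\]
The terms with $b_1$ do not change the integrand. Using \eqref{eq:base} and \eqref{eq:flow}, we obtain
\begin{align*}
\tfrac12\delta\big(|A-\xi|^2+y\big)&=-\ip{A-\xi}{\dot b_2}-\ip{A}{(ib_2)^\da_\xi}+\ip{m(Z)}{b_2}+\tfrac12\ip Zw\\
&=-\frac d{dt}\ip{A-\xi}{b_2}+\tfrac12\ip Zw .
\end{align*}
Integrate over $[0,l]$. By Proposition \ref{prop:smooth}, $2ib_2=(g^*)^{-1}(\delta h)g^{-1}$ is bounded in $t$, locally uniformly in the parameters. By Lemma \ref{lem:decay}, $|A-\xi|(l)\le1/(cl)$. So the truncated integrals converge locally in $C^1$, and
\begin{equation}\label{eq:drho}
\delta\rho=\ip{A(0)-\xi(0)}{b_2(0)}+\frac12\int_0^\infty\ip Zw\,dt .
\end{equation}
Here $\ip Zw=\ip{\beta^v}{h\gamma(\delta v)\gamma^{-1}h^{-1}}$. Since $h$ is smooth for the supremum norm and $\gamma(\delta v)\gamma^{-1}$ decays exponentially, the right-hand side of \eqref{eq:drho} is a smooth $1$-form. Hence $\rho$ is smooth. Taking $\delta v=0$ gives the formula for $\mu_\rho$.

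Put $\Theta:=F^*\omega_\cO-\omega_\lambda-dd^c\rho$. This is a closed $(1,1)$-form. Both $F^*\omega_\cO$ and $\omega_\lambda+dd^c\rho$ have the moment map $A(0)$, so $\Theta(\eta^\da,\cdot)=0$ for $\eta\in\fk$. Since $\Theta$ has type $(1,1)$, the same holds for $\eta\in\fk_\C$. In particular $\Theta$ is $K_\C$-invariant.

The affine space $\Sigma=\{\lambda\}\times(a+e+\fp^+)$ meets every $K_\C$-orbit in $E$. At its points, the tangent spaces of $\Sigma$ and of the orbit span $TE$. So it suffices to show that $\Theta$ restricts to zero on $\Sigma$. The elements $\exp(-it\lambda)$ preserve this restriction, and as $t\to\infty$ they contract $\Sigma$ linearly to the point $(\lambda,a+e)$. Hence the restriction is zero.
\end{proof}

\subsection{A Moser lemma for non-closed submanifolds}
We now write $(\xi,Z)$ for a point of $E$ and $A$ for the function $A(0)$ on $E$. We put $E_r:=\{(\xi,Z)\in E:|Z|\le r\}$. This set need not be compact.

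\begin{lemma}\label{lem:moser}
Let $\omega$ be a $K$-invariant K\"ahler form on $E$ with moment map $\mu$. Let $f$ be a smooth $K$-invariant function such that $\omega':=\omega+dd^cf$ is K\"ahler. Suppose that
\begin{itemize}
\item[(a)] $|\mu+s\mu_f|\to\infty$ as $|Z|\to\infty$, uniformly in $s\in[0,1]$;
\item[(b)] $|df|_{\omega'}$ is bounded on each $E_r$;
\item[(c)] each set $E_r\cap\{f\ge-r'\}$ is compact.
\end{itemize}
Then there is a $K$-equivariant diffeomorphism $\phi$ of $E$ with $\phi^*\omega'=\omega$ and $(\mu+\mu_f)\circ\phi=\mu$.
\end{lemma}
\begin{proof}
Put $\omega^s=(1-s)\omega+s\omega'$ and $\mu^s=\mu+s\mu_f$. Let $W_s$ be minus the gradient of $f$ for the K\"ahler metric of $\omega^s$. It is $K$-invariant and satisfies $\omega^s(W_s,\cdot)=-d^cf$.

Let $p(s)$ be a maximal integral curve of $W_s$ through a given point at a given time $s_0\in[0,1]$. For $\eta\in\fk$,
\[
\frac d{ds}\ip{\mu^s(p(s))}\eta=df(J\eta^\da)+\omega^s(\eta^\da,W_s)=0 .
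\]
By (a), the curve stays in some $E_r$. Since $\omega^s\ge s\omega'$, condition (b) gives
\[
0\ge\frac d{ds}f(p(s))=-|df|^2_{\omega^s}\ge-\frac Cs\qquad(s>0).
\]
For $s\le s_0$, the left inequality gives $f(p(s))\ge f(p(s_0))$. In the forward direction, the curve exists up to some time $s_1>0$. The right inequality then gives $f(p(s))\ge f(p(s_1))+C\log s_1$ for $s\ge s_1$. So $f$ is bounded below along the curve.

By (c), the curve stays in a compact set, and hence is defined on all of $[0,1]$. The flow $\phi_s$ therefore consists of diffeomorphisms of $E$. Cartan's formula gives $\frac d{ds}\phi_s^*\omega^s=0$, and we take $\phi$ to be the time-one map.
\end{proof}

The next lemma supplies the function needed for condition (c).

\begin{lemma}\label{lem:barrier}
There is a smooth $K$-invariant function $\psi$ on $E$ with the following properties.
\begin{enumerate}
\item $\psi$ is bounded above on each $E_r$, and each set $E_r\cap\{\psi\ge-r'\}$ is compact.
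\item $dd^c\psi\ge-C_0\,\omega_\lambda$ for a constant $C_0>0$, and $\mu_\psi$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d$ be the complex dimension of $\Ad(K^\lambda_\C)(a+e)$. For $z\in\fp_\C^\lambda$ and $v\in\fp^+$ put
\[
S(z+v):=\textstyle\bigwedge^d(\ad z)\in\operatorname{Hom}\big(\bigwedge^d\fk_\C^\lambda,\bigwedge^d\fp_\C^\lambda\big).
\]
This polynomial map is $P$-equivariant when $P$ acts on the target through $K_\C^\lambda$. Let $\mathcal V$ be the associated holomorphic vector bundle on $K_\C/P$, with a $K$-invariant Hermitian metric. Then $S$ defines a continuous $K_\C$-equivariant map $\overline E\to\mathcal V$ over $K\lambda$, which is holomorphic on $E$. Here $\overline E$ is the closure of $E$ in $K\lambda\times\fp_\C$.

The boundary of an orbit of the algebraic group $K_\C^\lambda$ consists of orbits of smaller dimension. So the zero set of $S$ in $\overline E$ is exactly $\overline E\setminus E$. Hence $\psi:=\log|S|^2$ satisfies (1).

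For a nowhere vanishing holomorphic section of a Hermitian bundle with Chern curvature $\mathcal R$, the Cauchy--Schwarz inequality gives the standard bound
\[
i\partial\bar\partial\log|S|^2\ge-(i\mathcal RS,S)/|S|^2 .
\]
In our case the curvature is pulled back from the compact manifold $K\lambda$, so $dd^c\psi\ge-C_0\omega_\lambda$. Finally, for $\eta\in\fk$, the derivative of $\log|\cdot|^2$ along $(i\eta)^\da$ is invariant under scalar multiplication in $\mathcal V$. It descends to the compact manifold $\mathbb P(\mathcal V)$, and so it is bounded. By the equivariance of $S$, the map $\mu_\psi$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Put $\omega_0:=\omega_E$ and $\omega_1:=F^*\omega_\cO$. Their moment maps are $\mu_0=\xi+m(Z)$ and $\mu_1=A$. By Proposition \ref{prop:pot}, the function $\varphi:=\rho-\frac14|Z|^2$ is bounded on each $E_r$, and
\[
\omega_1=\omega_0+dd^c\varphi,\qquad\mu_1=\mu_0+\mu_\varphi .
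\]
Choose a smooth function $\chi:\R\to\R$ with
\[
0<\chi'<\tfrac12,\qquad\chi''>0,\qquad\chi(t)=-\log(-t)\quad\text{for }t\le-3 .
\]
Put $\varepsilon:=1/(2C_0)$ and
\[
f:=\chi(\varphi)+\varepsilon\chi(\psi),\qquad\omega_2:=\omega_0+dd^cf .
\]
By Lemma \ref{lem:barrier} and the inequality $\omega_\lambda\le\omega_0$,
\begin{equation}\label{eq:omega2}
\begin{aligned}
\omega_2={}&(1-\chi'(\varphi))\,\omega_0+\chi'(\varphi)\,\omega_1+\varepsilon\chi'(\psi)\,dd^c\psi\\
&+\chi''(\varphi)\,d\varphi\wedge d^c\varphi+\varepsilon\chi''(\psi)\,d\psi\wedge d^c\psi\\
\ge{}&\tfrac14\omega_0+\chi''(\varphi)\,d\varphi\wedge d^c\varphi+\varepsilon\chi''(\psi)\,d\psi\wedge d^c\psi .
\end{aligned}
\end{equation}
Thus $\omega_2$ is K\"ahler. For $j=0,1$ put $f_j:=f-j\varphi$, so that $\omega_2=\omega_j+dd^cf_j$. We check the hypotheses of Lemma \ref{lem:moser} for $(\omega_j,\mu_j,f_j)$.

(a) Put $\vartheta=(1-s)j+s\chi'(\varphi)\in[0,1]$. Then
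\[
\mu_j+s\mu_{f_j}=(1-\vartheta)m(Z)+\vartheta A+\big((1-\vartheta)\xi+s\varepsilon\chi'(\psi)\mu_\psi\big),
\]
and the last bracket is bounded. Since $\ip A{m(Z)}\ge0$ by Lemma \ref{lem:decay},
\[
|(1-\vartheta)m(Z)+\vartheta A|^2\ge\tfrac12\min\{|m(Z)|^2,|A|^2\}.
\]
This tends to infinity with $|Z|$, by Lemmas \ref{lem:alg} and \ref{lem:decay}.

(b) On $E_r$ the function $\varphi$ is bounded, so $\chi''(\varphi)$ has a positive lower bound. The function $\psi$ is bounded above there, and $(\chi')^2=\chi''$ on $(-\infty,-3]$. Hence $\chi'(\psi)^2\le C\chi''(\psi)$ on $E_r$. By \eqref{eq:omega2}, the forms $d\varphi$ and $\chi'(\psi)d\psi$ have bounded $\omega_2$-norm on $E_r$. Therefore so does $df_j$.

(c) On $E_r$ the difference $f_j-\varepsilon\chi(\psi)$ is bounded, and $\chi(t)\to-\infty$ as $t\to-\infty$. So a lower bound for $f_j$ gives a lower bound for $\psi$, and Lemma \ref{lem:barrier}(1) applies.

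We obtain $K$-equivariant diffeomorphisms $\phi^{(0)},\phi^{(1)}$ of $E$ with $(\phi^{(j)})^*\omega_2=\omega_j$. Both deformations end at the same moment map $\mu_0+\mu_{f_0}=\mu_1+\mu_{f_1}$. Therefore
\[
\Phi_\cO:=(\phi^{(0)})^{-1}\circ\phi^{(1)}\circ F^{-1}
\]
is a $K$-equivariant symplectomorphism from $(\cO,\omega_\cO)$ onto $(E,\omega_E)$ which preserves the moment maps. \qed

\section{Characterization of the realizations of an HSSNT}\label{sec:herm}

Let $M=G/K$ be an irreducible HSSNT. We have $J_o=\ad\zeta|_\fp$ for a central element $\zeta\in\fk$, and $\omega_o(u,v)=B(\zeta,[u,v])$. Hence every abelian subspace of $\fp$ is isotropic. We regard $\fp$ as a complex vector space, with a Hermitian product $(\cdot\,|\,\cdot)$ whose imaginary part is $\pm\omega_o$. Multiplication by $e^{i\vartheta}$ belongs to $\Ad(K)$.

By \eqref{eq:PsiPhi}, we have $d\Psi_o=d\Phi_o=\mathrm{id}$. The same formulas show that $\Phi$ sends each geodesic through $o$ into an isotropic subspace, and that $\Phi(U)$ is star-shaped about $0$.

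\begin{proof}[Proof of Theorem \ref{main2}]
(1) Near $0$, expand $\Xi:=\Omega\circ\Psi^{-1}=\sum_{d\ge1}\Xi_d$ into homogeneous polynomials. The linear term $\Xi_1=d\Omega_o$ is invertible. For $v\in\fp$ and small $s>0$, put $z_s=\Psi(\Exp_o sv)$. By the equivariance of $\Psi$, the geodesic with initial vector $e^{i\vartheta}v$ is sent by $\Omega$ to the curve $s\mapsto\Xi(e^{i\vartheta}z_s)$. A Lagrangian subspace containing this curve also contains its initial velocity $e^{i\vartheta}\Xi_1v$. Hence
\[
\operatorname{Im}\sum_{d\ge1}e^{i(d-1)\vartheta}\big(\Xi_d(z_s)\,\big|\,\Xi_1v\big)=0\qquad\text{for all }\vartheta .
\]
So the coefficients with $d\ge2$ vanish. Dividing by $s^d$ and letting $s\to0$, we get $(\Xi_d(v)\,|\,\Xi_1v)=0$. The polynomial $(\Xi_d(v)\,|\,\Xi_1v')$ is holomorphic in $v$ and antiholomorphic in $v'$. Since it vanishes on the diagonal, it is zero. Thus $\Xi_d=0$ for $d\ge2$, and $\Omega=\Xi_1\circ\Psi$ on $U$ by analytic continuation.

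(2) Let $\Lambda_x=\frac12\omega_o(x,\cdot)$ be the standard primitive of $\omega_o$. It restricts to zero on every isotropic linear subspace. The continuous $1$-form $\Omega^*\Lambda-\Phi^*\Lambda$ is closed in the sense of distributions, so it equals $df$ for a $C^1$ function $f$ on the ball $U$. It vanishes along each geodesic issuing from $o$. Hence $f$ is constant.

It follows that $\Xi:=\Omega\circ\Phi^{-1}$ preserves both $\Lambda$ and $\omega_o$. It therefore preserves the Euler vector field, that is, $d\Xi_x(x)=\Xi(x)$. For $x\in\Phi(U)$, the function $\Xi(tx)/t$ is then constant on $(0,1]$. Letting $t\to0$ gives $\Xi(x)=d\Xi_0(x)=d\Omega_o(x)$.
\end{proof}

The symplectic statement has a converse: for every linear symplectic map $L$ of $\fp$, the map $L\circ\Phi$ satisfies the hypotheses.

\appendix
\section{Relation to known results}

\subsection{The theorems of Hashinaga--Kajigaya and Deltour}
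Let $G/K$ be Hermitian, and let $\fp^{1,0}\subset\fp_\C$ be the $i$-eigenspace of $J_o$. The map $u\mapsto(u-iJ_ou)/\sqrt2$ identifies $(\fp,\omega_o)$ with $(\fp^{1,0},\omega_\fp)$. With our signs, the holomorphic orbits are the orbits of those $\lambda\in\fk$ for which $\ad(i\lambda)$ is positive on $\fp^{1,0}$. For them $\fp^+=\fp^{1,0}$ is $K$-invariant, so $E=K\lambda\times\fp^{1,0}$. Theorem \ref{main1} then becomes \cite[Theorem 1.1]{Del}. For $\lambda=-\zeta$ we have $\cO=M$ and $E\simeq\fp$, and we recover the existence of the equivariant symplectomorphism in \cite[Theorem 1.3]{HK}.

Now let $M$ be irreducible, and let $\Omega:M\to\fp$ be a $K$-equivariant holomorphic or symplectic embedding with $\Omega(\Exp_o\fa)\subset\fa$. Then $\Omega(o)=0$. Each geodesic through $o$ is sent into a conjugate of $\fa$, and hence into a Lagrangian subspace. So Theorem \ref{main2} applies. The map $d\Omega_o$ commutes with $\Ad(K)$, and is a complex scalar by Schur's lemma. This scalar is real because it preserves $\fa$, and it is $\pm1$ in the symplectic case. This is the uniqueness statement of \cite[Theorem 1.3]{HK}.

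\subsection{Vergne's diffeomorphism}
Let $\lambda=a=0$ and $n\ne0$. Then $E=\Ad(K_\C)e$, and $F^{-1}$ is Vergne's diffeomorphism \cite{Ve1}, up to normalization. For $c>0$, the substitution $(A,X,Y)(t)\mapsto c(A,X,Y)(ct)$ preserves $\cM$, so $F(cZ)=cF(Z)$. Thus $F^*\omega_\cO$ is homogeneous of degree one, whereas $\omega_\fp$ has degree two. In particular, Vergne's map is not itself a symplectomorphism onto $(E,\omega_\fp)$.

For nilpotent orbits of complex groups, the equality of measures in Corollary \ref{cor}(3) is due to Vergne \cite{Ve2}. She proved it in connection with a conjecture of Vogan on asymptotic $K$-multiplicities; see also \cite{King}.

\end{document}
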